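\documentclass[11pt,a4paper,oneside,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\def\ad{\operatorname{ad}}
\def\Hom{\operatorname{Hom}}
\def\sll{\mathfrak{sl}}
\def\st{\mathfrak{st}}

\begin{document}
\title{Lie algebras of non-uniform exponential growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the Lie algebra version of Gromov's problem on uniform
exponential growth. Over every field we construct a finitely presented
Lie algebra which contains a free subalgebra of rank two, but has pairs
of generators whose growth rates tend to $1$. In characteristic zero the
algebra can be taken simple. Its enveloping algebra is a finitely
presented domain of non-uniform exponential growth. We also construct an
example with a locally finite ideal of codimension one, so Osin's theorem
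on elementary amenable groups has no analogue for Lie algebras.

The main tools are matrices over Leavitt algebras and monomial algebras.
\end{abstract}

\maketitle

\section{Introduction}

Let $L$ be a Lie algebra over a field $K$, generated by a finite set $X$.
Denote by $L_X(\ell)$ the span of the commutators of length at most $\ell$
in the elements of $X$, and put
$$
\lambda(L,X)=\limsup_{\ell\to\infty}\bigl(\dim L_X(\ell)\bigr)^{1/\ell}.
$$
The algebra $L$ has {\it exponential growth} if $\lambda(L,X)>1$. This
does not depend on $X$: if another generating set $Y$ lies in $L_X(c)$,
then $\lambda(L,Y)\le\lambda(L,X)^c$. The growth is {\it uniform} if
$\inf_X\lambda(L,X)>1$, and {\it non-uniform} otherwise. For associative
algebras the definitions are the same, with words in place of commutators.

Gromov \cite{Gr} asked whether the exponential growth of a group is always
uniform. Wilson \cite{Wi} found a counterexample, and Bartholdi \cite{Ba}
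gave a shorter construction. The finitely presented case was settled only
recently, by Sauer and Schesler \cite{SS}. In the positive direction, Osin
\cite{Os} proved uniformity for all elementary amenable groups.

Uniform growth of Lie algebras and their enveloping algebras was studied
by Briggs \cite{Br}. For a positively graded Lie algebra exponential
growth is always uniform, because
$\dim L_X(\ell)\ge\dim L/L^{\ell+1}$ for every generating set $X$. To our
knowledge, no Lie algebra of non-uniform exponential growth has been
known over any field, even without the requirement of finite
presentation. Our first result is the following.

\begin{theorem}\label{fp}
Over every field there is a finitely presented Lie algebra $L$ which
contains a free Lie algebra of rank two and which, for every $N\ge5$, has
a two-element generating set $X_N$ with
$$
\lambda(L,X_N)\le 2^{8/N}.
$$
In particular, $L$ has non-uniform exponential growth.
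\end{theorem}

The construction uses the {\it Leavitt algebra} $R$. This is the unital
associative algebra with generators $s_1,s_2,t_1,t_2$ and relations
\begin{equation}\label{leavitt}
t_is_j=\delta_{ij},\qquad s_1t_1+s_2t_2=1.
\end{equation}
It is isomorphic to $M_n(R)$ for every $n$. We take $n$ large and place
the four generators of $R$ on a long oriented cycle of matrix blocks. A
word in the resulting matrices must travel round the cycle before it can
use the same generator of $R$ again, and this makes the growth slow. As
in the examples of Wilson and Bartholdi, the new generating sets come
from a self-similarity of the object.

The algebra of Theorem \ref{fp} is a central extension of $[R,R]$. In
characteristic zero no extension is needed.

\begin{theorem}\label{simple}
If $\operatorname{char}K=0$, then $[R,R]/K$ is a finitely presented simple
Lie algebra with the properties listed in Theorem \ref{fp}.
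\end{theorem}

Non-uniform growth also occurs in the absence of free subalgebras.
Bartholdi \cite{Ba2} recently constructed a Lie algebra of exponential
growth which is an extension of a locally finite algebra by a
one-dimensional one. By Osin's theorem, a group of the corresponding kind
has uniform exponential growth. For Lie algebras this fails.

\begin{theorem}\label{amen}
Over every field there is a finitely generated Lie algebra of non-uniform
exponential growth which has a locally finite ideal of codimension one.
\end{theorem}

\noindent{\bf Remark.} The group algebra of Wilson's group is an
associative algebra of non-uniform exponential growth. Theorem \ref{fp}
gives an associative example which is finitely presented and has no zero
divisors; see Section \ref{appl}.

\section{Matrices of slow growth}

Associative algebras have a unit, unless the contrary is stated. For an
algebra $A$ and $n\ge3$ we put $\sll_n(A)=[M_n(A),M_n(A)]$. This Lie
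algebra consists of the matrices with trace in $[A,A]$, and it is
generated by the elements $ce_{pq}$ with $c\in A$, $p\ne q$.

\medskip
\noindent{\bf Main Lemma.} {\it Let $A$ be generated by $a_1,\dots,a_m$,
and suppose that $1\in[A,A]$. For every $N\ge\max(5,m)$ there are $n\ge N$
and generators $x,y$ of the Lie algebra $\sll_n(A)$ such that
$$
\lambda\bigl(\sll_n(A),\{x,y\}\bigr)\le 2^{2m/N}.
$$}

\subsection{Two auxiliary statements}

\begin{lemma}\label{coef}
Let $M$ be a Lie algebra of matrices over $A$, of finite or infinite size
at least $3$, which contains all matrix units $e_{pq}$ with $p\ne q$. Let
$$
B=\{c\in A:\ ce_{pq}\in M\text{ for all }p\ne q\}.
$$
Then $B$ is a subalgebra of $A$. If $ce_{pq}\in M$ for one pair $p\ne q$,
then $c\in B$.
\end{lemma}

\begin{proof}
For distinct $p,q,r$ we have $[e_{rp},ce_{pq}]=ce_{rq}$ and
$[ce_{pq},e_{qr}]=ce_{pr}$. These two moves connect all ordered pairs of
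distinct indices, which proves the second assertion. The first follows
from $[ce_{pr},c'e_{rq}]=cc'e_{pq}$.
\end{proof}

Over an infinite field the next lemma is the usual choice of a regular
diagonal element, as in Kuranishi's proof \cite{Ku} that semisimple Lie
algebras are $2$-generated.

\begin{lemma}\label{regular}
For every $N$ there are non-zero finite-dimensional spaces
$V_1,\dots,V_N$ and a block diagonal operator $x$ on
$V=V_1\oplus\dots\oplus V_N$ with the following property. For $i\ne j$
the space $\Hom(V_i,V_j)$ is a simple $K[\ad x]$-module, and the minimal
polynomials of $\ad x$ on these spaces are different for different
unordered pairs $\{i,j\}$.
\end{lemma}

\begin{proof}
Let $K$ be infinite. Take $V_i=K$ and
$x=\operatorname{diag}(\theta_1,\dots,\theta_N)$. We need
$\theta_j-\theta_i\ne\theta_l-\theta_k$ whenever $\{i,j\}$ and $\{k,l\}$
are different two-element sets. One of the indices then occurs exactly
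once. So in any characteristic we have only to avoid finitely many
hyperplanes.

Let $K$ be finite. Choose distinct primes $d_1,\dots,d_N$. Let
$V_i=K(\theta_i)$ be the extension of degree $d_i$, and let $x$ act on
$V_i$ as multiplication by $\theta_i$. For $i\ne j$ the space
$\Hom(V_i,V_j)$ is one-dimensional over the field
$V_j\otimes V_i=K(\theta_i,\theta_j)$, and $\ad x$ acts on it as
$\theta_j-\theta_i$. This element lies neither in $K(\theta_i)$ nor in
$K(\theta_j)$, so it generates the whole field. Hence the module is
simple, and the minimal polynomial has degree $d_id_j$.
\end{proof}

\subsection{Proof of the Main Lemma}

Take $V$ and $x$ from Lemma \ref{regular}, and number the blocks modulo
$N$. Put $n=\dim V$. Choosing a basis in each block, we identify $M_n(A)$
with $A\otimes\operatorname{End}V$. Choose non-zero maps
$$
y_i\in\Hom(V_i,V_{i+1})\quad(1\le i\le N),\qquad
z_k\in\Hom(V_k,V_{k+2})\quad(1\le k\le m),
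$$
and put
$$
y=\sum_{i=1}^N y_i+\sum_{k=1}^m a_kz_k.
$$
The trace of $y$ is zero, and the trace of $x$ lies in
$K\subset[A,A]$. So $x$ and $y$ generate a Lie subalgebra $M$ of
$\sll_n(A)$.

\smallskip
{\it Generation.} Since $N\ge5$ and $N\ge m$, the $N+m$ summands of $y$
correspond to different unordered pairs of blocks. By Lemma \ref{regular}
they are annihilated by pairwise coprime polynomials in $\ad x$. Hence
each summand belongs to $M$. By the simplicity of the modules, $M$
contains
$$
\Hom(V_i,V_{i+1})\quad\text{and}\quad a_k\Hom(V_k,V_{k+2})
$$
for all $i$ and $k$. For distinct $i,j,l$ we have
$[\Hom(V_j,V_l),\Hom(V_i,V_j)]=\Hom(V_i,V_l)$. Going round the cycle, we
get $\Hom(V_i,V_j)\subset M$ for all $i\ne j$. If two different indices
$p,q$ belong to the same block, then $e_{pq}=[e_{pr},e_{rq}]$ with $r$
from another block. Thus $M$ contains all $e_{pq}$ with $p\ne q$.

The algebra $B$ of Lemma \ref{coef} contains $a_1,\dots,a_m$. So $B=A$
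and $M=\sll_n(A)$.

\smallskip
{\it Growth.} Consider an associative word of length at most $\ell$ in
$x$ and $y$, and expand it by blocks. Each term corresponds to a walk on
$\mathbb Z$ which starts at some $i\in\{1,\dots,N\}$. A letter $x$ does not
move the walk. A letter $y$ moves it either by $1$, with coefficient $1$,
or by $2$, with coefficient $a_k$. The second possibility arises only at
points congruent to $k$ modulo $N$, where $1\le k\le m$.

The walk never goes back, and all its steps start in the interval
$[i,i+2\ell)$. This interval contains at most $m(2\ell/N+1)$ integers
congruent to one of $1,\dots,m$. The coefficient of the term is determined
by the set of those integers at which a step of length $2$ is made.

Therefore the entries of all words of length at most $\ell$ lie in one
subspace of $A$ of dimension at most $N\,2^{m(2\ell/N+1)}$. Commutators are
linear combinations of words of the same length, so
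$$
\dim M_{\{x,y\}}(\ell)\le n^2N\,2^{m(2\ell/N+1)}.
$$
Here $n$ and $N$ do not depend on $\ell$, and the Main Lemma follows.
\hfill$\Box$

\section{The Leavitt algebra}

\subsection{Commutators}

We need three standard properties of $R$.

\begin{lemma}\label{basic}
{\rm a)} $R\cong M_n(R)$ for every $n\ge1$.

{\rm b)} $1\in[R,R]$.

{\rm c)} The Lie algebra $[R,R]$ contains a free Lie algebra of rank two.
\end{lemma}

\begin{proof}
a) Put $w_i=s_2^{i-1}s_1$ and $w_i^*=t_1t_2^{i-1}$ for $1\le i<n$, and put
$w_n=s_2^{n-1}$, $w_n^*=t_2^{n-1}$. By \eqref{leavitt} we have
$w_i^*w_j=\delta_{ij}$ and $\sum_iw_iw_i^*=1$. So
$u\mapsto(w_i^*uw_j)_{i,j}$ is an isomorphism onto $M_n(R)$.

b) We have $[t_1,s_1]+[t_2,s_2]=2-1=1$.

c) The algebra $R$ acts on the space whose basis consists of the
right-infinite words in the letters $1,2$. The operator $s_i$ writes $i$
at the beginning of a word. The operator $t_i$ erases an initial $i$, and
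annihilates the words which begin with the other letter. Different
monomials in $s_1,s_2$ send a word which is not eventually periodic to
different words.

So $s_1,s_2$ generate a free associative algebra, and hence a free Lie
algebra. The derived subalgebra of the latter lies in $[R,R]$. It is
non-abelian, and it is free by the Shirshov--Witt theorem.
\end{proof}

\begin{prop}\label{rr}
For every $N\ge5$ the Lie algebra $[R,R]$ has a pair of generators with
growth rate at most $2^{8/N}$.
\end{prop}

\begin{proof}
By Lemma \ref{basic}, $[R,R]\cong\sll_n(R)$ for all $n\ge3$. Apply the
Main Lemma with $m=4$.
\end{proof}

\subsection{Finite presentation}

Let $A$ be an associative algebra, possibly without a unit. The
{\it Steinberg algebra} $\st(A)=\st_5(A)$ is the Lie algebra generated by
symbols $E_{ij}(u)$, where $1\le i\ne j\le5$ and $u\in A$. The symbols are
linear in $u$ and satisfy the relations
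\begin{align}
[E_{ij}(u),E_{jk}(v)]&=E_{ik}(uv) &&(i,j,k\text{ distinct}),\label{st1}\\
[E_{ij}(u),E_{kl}(v)]&=0 &&(j\ne k,\ i\ne l).\label{st2}
\end{align}

Let $C(A)$ be the space spanned by bilinear symbols $\langle u,v\rangle$,
$u,v\in A$, subject to
\begin{equation}\label{leib}
\langle u,u\rangle=0,\qquad
\langle u,vw\rangle=\langle uv,w\rangle+\langle wu,v\rangle.
\end{equation}
The cyclic homology group $HC_1(A)$ is the kernel of the map $C(A)\to A$,
$\langle u,v\rangle\mapsto[u,v]$. We use the following theorem of Kassel
and Loday \cite{KL}.

{\it If $A$ has a unit, then the kernel of the epimorphism
$\st(A)\to\sll_5(A)$, $E_{ij}(u)\mapsto ue_{ij}$, is central. In
characteristic zero this kernel is isomorphic to $HC_1(A)$.}

The next statement is a case of a theorem of Zelmanov and Zhang \cite{ZZ}.
Its group version is due to Krsti\'c and McCool \cite{KM}. We include a
proof, which is short for matrices of size $5$.

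\begin{prop}\label{stfp}
If $A$ is finitely presented, then so is $\st(A)$.
\end{prop}

\begin{proof}
First let $F$ be a free algebra without a unit on finitely many letters.
All words below are non-empty. Let $P$ be the Lie algebra with the
generators $E_{ij}(w)$, $|w|\le2$, and with those relations \eqref{st1},
\eqref{st2} in which $u$ and $v$ are letters. We claim that the natural
map $P\to\st(F)$ is an isomorphism.

Suppose that $\ell\ge2$, that elements $E_{ij}(w)\in P$ are defined for
$|w|\le\ell$, and that \eqref{st1}, \eqref{st2} hold in $P$ whenever
$|u|+|v|\le\ell$. Fix $i\ne j$ and a word $w$ of length $\ell+1$. For
$k\notin\{i,j\}$ and a factorization $w=uv$ put
$$
D(k,|u|)=[E_{ik}(u),E_{kj}(v)].
$$
Let $w=uvz$, and let $i,j,k,l$ be distinct. By the inductive assumption
$E_{ik}(u)$ commutes with $E_{lj}(z)$. Therefore
$$
D(k,|u|)=[E_{ik}(u),[E_{kl}(v),E_{lj}(z)]]
=[[E_{ik}(u),E_{kl}(v)],E_{lj}(z)]=D(l,|uv|).
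$$
Thus $D(k,r)=D(l,r')$ whenever $k\ne l$ and $r\ne r'$. There are three
values of $k$ and at least two values of $r$, so all the elements $D(k,r)$
coincide. We take their common value as $E_{ij}(w)$. Now \eqref{st1} holds
for $|u|+|v|=\ell+1$.

To check \eqref{st2} for $|u|+|v|=\ell+1$, we may assume by symmetry that
$u=u'u''$. Choose $p\notin\{i,j,k,l\}$. Then
$E_{ij}(u)=[E_{ip}(u'),E_{pj}(u'')]$, and both entries of this commutator
commute with $E_{kl}(v)$ by the inductive assumption. The induction is
complete, and it defines the inverse map $\st(F)\to P$.

Now write $A=F/I$, where the ideal $I$ is generated by finitely many
elements $\rho$. (A unit is treated as one more generator, with finitely
many additional relations.) Let $T$ be the ideal of $\st(F)$ generated by
all $E_{ij}(\rho)$. By \eqref{st1}, the elements $u$ such that
$E_{ij}(u)\in T$ for all $i\ne j$ form an ideal of $F$. So $T$ contains all
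$E_{ij}(I)$, and $\st(A)=\st(F)/T$.
\end{proof}

\begin{lemma}\label{central}
Let $L=[L,L]$, let $Z$ be a central ideal of $L$, and let $X$ be a finite
subset of $L$ whose image $\bar X$ generates $\bar L=L/Z$. Then $X$
generates $L$, and $\lambda(L,X)=\lambda(\bar L,\bar X)$.
\end{lemma}

\begin{proof}
If $M$ is the subalgebra generated by $X$, then $L=M+Z$. Hence
$L=[L,L]=[M,M]\subset M$. The space $L_X(\ell)$ is spanned by $X$ and the
spaces $[x,L_X(\ell-1)]$, $x\in X$. Since $\ad x$ vanishes on $Z$, we get
$$
\dim\bar L_{\bar X}(\ell)\le\dim L_X(\ell)\le
|X|\bigl(1+\dim\bar L_{\bar X}(\ell-1)\bigr).\qedhere
$$
\end{proof}

\noindent{\it Deduction of Theorem \ref{fp}.} Put $L=\st(R)$. This algebra
is finitely presented by Proposition \ref{stfp}, and $L=[L,L]$ by
\eqref{st1}. It is a central extension of $\sll_5(R)\cong[R,R]$. Free
generators of a subalgebra of $[R,R]$ lift to free generators of a
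subalgebra of $L$. By Lemma \ref{central}, the pairs from Proposition
\ref{rr} lift to generating pairs of $L$ with the same growth rates.
\hfill$\Box$

\subsection{Characteristic zero}

The following lemma is known; the statement about $HC_1$ can be deduced
from the computation of the Hochschild homology of $R$ by Ara and
Corti\~nas \cite{AC}. We give a direct argument.

\begin{lemma}\label{hc}
If $\operatorname{char}K=0$, then the centre of $R$ is $K$, and
$HC_1(R)=0$.
\end{lemma}

\begin{proof}
Grade $R$ by $\deg s_i=1$, $\deg t_i=-1$. The linear map
$$
\Phi(u)=t_1us_1+t_2us_2
$$
preserves degrees. Call a non-empty word {\it pure} if it contains only
letters $s_i$ or only letters $t_i$. Let $W$ be the span of $1$ and the
pure words. The map $\Phi$ shifts a pure word cyclically by one letter,
and $\Phi(1)=2$. Also $\Phi(s_ivt_j)=\delta_{ij}v$ for every $v$.

The algebra $R$ is spanned by products of a word in the $s_i$ and a word
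in the $t_i$. So for each $u$ we have $\Phi^k(u)\in W$ for large $k$. In
particular, all eigenvectors of $\Phi$ with non-zero eigenvalues lie in
$W$. On the component of $W$ of degree $d\ne0$, the map $\Phi^{|d|}$ is
the identity.

A central element $u$ satisfies $\Phi(u)=2u$. Hence its components of
non-zero degree vanish, and $u\in K$.

Define $\omega\colon R\to C(R)$ by
$$
\omega(u)=\langle t_1u,s_1\rangle+\langle t_2u,s_2\rangle.
$$
Then $\langle v,s_i\rangle=\omega(s_iv)$. From \eqref{leib} we get
$\langle u,1\rangle=0$, and so
$$
0=\langle u,t_is_j\rangle=\langle ut_i,s_j\rangle+\langle s_ju,t_i\rangle.
$$
Substituting $u=t_jv$ and summing over $j$, we obtain
$\langle v,t_i\rangle=-\omega(vt_i)$. By \eqref{leib}, the symbols
$\langle v,s_i\rangle$ and $\langle v,t_i\rangle$ span $C(R)$. Thus
$\omega$ is surjective.

The image of $\omega(u)$ in $R$ equals $\Phi(u)-u$. So it remains to prove
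that $\omega(u)=0$ whenever $\Phi(u)=u$. We may assume that $u$ is
homogeneous. It lies in $W$, and it is zero if its degree is zero.

For a pure word $w=c_1\cdots c_d$, relation \eqref{leib} gives
$$
0=\langle1,w\rangle
=\sum_{k=1}^d\langle c_{k+1}\cdots c_dc_1\cdots c_{k-1},\,c_k\rangle
=\pm\,\omega\Bigl(\sum_{k=0}^{d-1}\Phi^k(w)\Bigr).
$$
If $u$ is a linear combination of pure words of length $d$ and
$\Phi(u)=u$, this yields $d\,\omega(u)=0$. Hence $\omega(u)=0$.
\end{proof}

\noindent{\it Deduction of Theorem \ref{simple}.} By Lemma \ref{hc} and
the theorem of Kassel and Loday, $[R,R]\cong\st(R)$. So $[R,R]/K$ is
finitely presented.

The ring $R$ is simple \cite{Le}. By Herstein's theorem \cite{He}, if a
non-commutative simple ring $S$ has centre $Z$ and characteristic
different from $2$, then the Lie ring $[S,S]/(Z\cap[S,S])$ is simple. Hence
$[R,R]/K$ is simple. (On the Lie algebras $[R,R]$ of Leavitt algebras see
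also \cite{AF}.)

The free subalgebra from Lemma \ref{basic} has no centre, so it embeds in
$[R,R]/K$. The pairs from Proposition \ref{rr} map to generating pairs of
the quotient, and their growth rates do not increase. \hfill$\Box$

\section{Monomial algebras and locally finite ideals}

In this section we prove Theorem \ref{amen}.

\subsection{The algebra of coefficients}

Monomial algebras of exponential growth without free subalgebras were
constructed by Bell and Greenfeld \cite{BG}. Matrices over an algebra with
a large locally finite ideal also underlie the example in \cite{Ba2}. We
use the following algebra of this kind.

Call a positive integer $i$ {\it frozen} if $4^jk-j<i\le4^jk$ for some
$j,k\ge1$. A finite word in the letters $a,b$ is {\it admissible} if it is
a subword of a right-infinite word which has the letter $a$ at every
frozen position. Let $A$ be the monomial algebra with generators $a,b$ in
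which all non-admissible words are zero. Let $A_\ell$ be its component of
degree $\ell$, and let $J$ be the ideal generated by $b$.

\begin{lemma}\label{monom}
We have $\dim A_\ell\ge2^{5\ell/9}$, and the ideal $J$ is locally
nilpotent.
\end{lemma}

\begin{proof}
The positions frozen by a given $j$ are the last $j$ positions of each
period of length $4^j$. So at most $j\ell/4^j$ of them lie in $[1,\ell]$.
As $\sum_jj/4^j=4/9$, at least $5\ell/9$ positions in $[1,\ell]$ can be
filled arbitrarily.

Every admissible word of length $2\cdot4^j$ contains $a^j$. Consider words
of length at most $r$, each of which contains $b$. No product of such
words contains $a^{2r}$. Therefore any product of $2\cdot4^{2r}$ of them is
zero in $A$.
\end{proof}

\subsection{The Lie algebra}

We work with matrices over $A$ whose rows and columns are numbered by
$0,1,2,\dots$, and which have finitely many non-zero entries in each row
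and each column. A matrix is {\it finitary} if it has finitely many
non-zero entries altogether. Put
$$
S=\sum_{i\ge0}(e_{i,i+1}+e_{i+1,i}),\qquad s=S+a\sum_{i\ge0}e_{ii},
$$
and for $n\ge1$ put
$$
X_n=\{s,\ e_{00},\ e_{01},\ e_{10},\ be_{0n}\}.
$$

\begin{lemma}\label{same}
All the sets $X_n$ generate the same Lie algebra $L$. It contains all
finitary matrices over $K$, and it has a locally finite ideal of
codimension one.
\end{lemma}

\begin{proof}
The elements $e_{00},e_{01},e_{10}$ generate all $e_{pq}$ with $p,q\le1$.
Suppose that we have obtained all $e_{pq}$ with $p,q\le m$, where $m\ge1$.
The matrix $s-S$ commutes with matrices over $K$, so
$$
[s,e_{0m}]=e_{1m}-e_{0,m-1}-e_{0,m+1},\qquad
[s,e_{m0}]=e_{m-1,0}+e_{m+1,0}-e_{m1}.
$$
This gives $e_{0,m+1}$ and $e_{m+1,0}$, and then all $e_{pq}$ with
$p,q\le m+1$. Thus we obtain all matrix units. By Lemma \ref{coef} we also
obtain $be_{0k}$ for all $k\ge1$, whatever $n$ is.

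Let $Q$ be the algebra of finitary matrices over $K+J$. It is locally
finite by Lemma \ref{monom}. It is invariant under $\ad s$, and it
contains all elements of $X_n$ except $s$. Hence $L=Ks\oplus(L\cap Q)$.
\end{proof}

\begin{lemma}\label{lower}
The algebra $L$ has exponential growth.
\end{lemma}

\begin{proof}
Put $s'=s-(e_{01}+e_{10}+e_{12}+e_{21})$. The set
$Y=X_1\cup\{s',e_{12},e_{20}\}$ generates $L$. For $c,c'\in A$ we have
\begin{equation}\label{ops}
[s',ce_{01}]=[a,c]e_{01},\qquad
[[ce_{01},e_{12}],[e_{20},c'e_{01}]]=cc'e_{01}.
\end{equation}
Let $b_k=(\ad a)^kb$; this element has degree $k+1$. Denote by $B_j$ the
span of the products of the $b_k$ which have total degree $j$, with
$B_0=K$. By \eqref{ops}, a product of $r\ge1$ factors and of degree $j$,
multiplied by $e_{01}$, is a commutator of length $j+2(r-1)\le3j$ in $Y$.
Thus
$$
(B_0\oplus\dots\oplus B_\ell)\,e_{01}\subset L_Y(3\ell)\qquad(\ell\ge1).
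$$
The relation $ab_k=b_ka+b_{k+1}$ moves all letters $a$ to the right, so
$A_\ell=\sum_{j\le\ell}B_ja^{\ell-j}$. Therefore
$\dim L_Y(3\ell)\ge\dim A_\ell\ge2^{5\ell/9}$.
\end{proof}

\begin{lemma}\label{upper}
For every $n\ge1$ we have $\lambda(L,X_n)\le n^{1/n}(1+1/n)$.
\end{lemma}

\begin{proof}
Consider a non-zero associative word of length at most $\ell$ in the
matrices of $X_n$. Unless it is a power of $s$, it is a finitary matrix
whose non-zero entries lie in rows and columns with numbers at most
$\ell+n$.

Every generator other than $be_{0n}$ has non-zero entries only at
positions $(p,q)$ with $|p-q|\le1$. The product standing between two
consecutive occurrences of $be_{0n}$ must have a non-zero entry at the
position $(n,0)$. So it has at least $n$ factors. Thus $be_{0n}$ occurs at
most $\ell/n+1$ times.

It follows that the entries are linear combinations of words in $a,b$ of
length at most $\ell$, with at most $\ell/n+1$ letters $b$. The number of
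such words does not exceed
$$
(\ell+1)\sum_{k\le\ell/n+1}\binom{\ell}{k}
\le(\ell+1)\,n^{\ell/n+1}\Bigl(1+\frac1n\Bigr)^{\ell}.
$$
To bound $\dim L_{X_n}(\ell)$, we multiply this number by $(\ell+n+1)^2$
and add $\ell$ for the powers of $s$. This does not change the exponential
rate.
\end{proof}

The bound in Lemma \ref{upper} tends to $1$ as $n\to\infty$. Hence Lemmas
\ref{same}, \ref{lower} and \ref{upper} prove Theorem \ref{amen}.

\section{Applications}\label{appl}

The next lemma is proved by the usual Poincar\'e--Birkhoff--Witt count, as
in \cite{Sm}.

\begin{lemma}\label{env}
If $L\ne0$ is generated by a finite set $X$, then
$\lambda(U(L),X)=\lambda(L,X)$.
\end{lemma}

\begin{proof}
The words of length at most $\ell$ span a space containing $L_X(\ell)$,
which gives one inequality. For the other, choose an ordered basis of $L$
compatible with the filtration $L_X(j)$. Let $d_j\le\dim L_X(j)$ be the
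number of basis elements of weight $j$.

Reordering a product does not increase its total weight. So the words of
length at most $\ell$ lie in the span of the ordered monomials of weight
at most $\ell$. The generating function of the ordered monomials is
$\prod_j(1-t^j)^{-d_j}$. It converges for $0<t<1/\lambda(L,X)$, because
$\sum_jd_jt^j$ does.
\end{proof}

\begin{cor}
Over every field there is a finitely presented associative domain which
contains a free algebra of rank two and has pairs of generators whose
growth rates tend to $1$.
\end{cor}

\begin{proof}
Take $U(L)$, where $L$ is the algebra of Theorem \ref{fp}, and apply Lemma
\ref{env}.
\end{proof}

Finally, non-uniform growth imposes no restrictions on subalgebras.

\begin{cor}
Every Lie algebra $H$ of at most countable dimension embeds in a
$2$-generated Lie algebra of non-uniform exponential growth.
\end{cor}

\begin{proof}
By a theorem of Malcev \cite{Ma}, every associative algebra of at most
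countable dimension embeds in a finitely generated one. Embed $U(H)$ in a
finitely generated algebra $B$ with a unit, and put $A=R\otimes B$. By
Lemma \ref{basic} we have $A\cong M_n(A)$ for all $n$, and
$1\otimes B\subset[A,A]$. So the Lie algebra $[A,A]$ contains both $H$ and
a free Lie algebra of rank two. It is isomorphic to $\sll_n(A)$ for every
$n\ge3$. By the Main Lemma, it has pairs of generators whose growth rates
tend to $1$.
\end{proof}

\end{document}
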